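\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib,algorithm,algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\mP}{\mathbb P}
\newcommand{\mE}{\mathbb E}
\newcommand{\mI}{\mathbb I}
\newcommand{\hk}{\hat k}
\newcommand{\cA}{\mathcal A}

\title{\bf The Most Powerful Stopping Rule for Ordered Hypotheses with FWER Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $K$ ordered hypotheses in which the false nulls precede the true ones, as in sequential model selection, and ask which stopping rule is most powerful under strong control of the family-wise error rate. We answer this question for every $K$ when power is the probability of stopping at exactly the right place, and also for weighted probabilities of rejecting all the false nulls. The solution is optimal among all valid rules, including randomized and non-monotone ones, and it is applied in one backward pass over the $p$-values. We identify the unique maximin rule, and show that a version with a single threshold, the same for all $K$, attains the maximin power up to $O(1/K)$. The limiting maximin power has an explicit formula and is within a constant factor of the power of one unadjusted test. Under the same alternatives, the probability that fixed-sequence testing or StrongStop stops at the right place tends to zero as the number of false nulls grows.
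\end{abstract}

\section{Introduction}\label{sec-intro}

Many multiple testing problems come with a logical order. The analyst has null hypotheses $H_1,\ldots,H_K$, of which the first $\kappa$ are false and the rest are true, and must choose a number $\hk$ of hypotheses to reject. Control of the family-wise error rate (FWER) at level $\alpha$ then means that $\mP(\hk>\kappa)\le\alpha$. A leading example is the choice of a model along a path of nested models. \citet{fithian2015} construct $p$-values for forward stepwise and lasso paths whose null members are independent and uniform given the non-null ones, and \citet{gsell2016} give stopping rules that take such $p$-values as input.

The goal in this setting is to select the smallest correct model, that is, to have $\hk=\kappa$. The analogous probability of correct identification is a standard measure of power in dose finding \citep{tamhane1996}. Two stopping rules with FWER control are in common use, the fixed-sequence test and the StrongStop rule of \citet{gsell2016}. Neither was derived from a power objective, and to our knowledge the most powerful rule has not been determined. The later work of \citet{li2017} and \citet{lei2016} on the power of ordered testing concerns the false discovery rate.

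Existing optimality theory for FWER control deals with families that are not ordered in this way. \citet{lehmann2005} prove maximin properties of stepwise procedures within a class of monotone rules. \citet{rosenblum2014} and \citet{rosset2022} remove such restrictions and solve the resulting linear programs for two or three hypotheses. \citet{dubey2026} develop a numerical algorithm for larger exchangeable families, and \citet{lidong2026} solve a minimax regret problem for two hypotheses. \citet{karmakar2025} build closed tests one level at a time, comparing a recursively computed Neyman--Pearson score with its null quantile. We use the same form of construction. For unordered families it is a heuristic, which they show can be suboptimal already for $K=3$.

Since $\hk$ is a lower confidence bound for $\kappa$, our problem is also related to confidence sets for a change point \citep{worsley1986,siegmund1988,hore2026}. For a confidence set, the tests of the candidate locations can be optimized separately. For a bound they cannot, because a rejection counts only if all the earlier hypotheses are rejected too.

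In this paper we solve the ordered problem exactly. In \S~\ref{sec-form} we define the valid rules and the power objectives. In \S~\ref{sec-opt} we show that a backward recursion gives the most powerful valid rule, for every $K$, every choice of weights on $\kappa$, and any strictly decreasing alternative densities. In \S~\ref{sec-maximin} we remove the weights: we find the unique maximin rule, and a rule with one threshold that is maximin up to $O(1/K)$. In \S~\ref{sec-compare} we compare with the existing rules, and evaluate the limiting maximin power in closed form for Beta alternatives. We discuss extensions in \S~\ref{sec-discuss}. All proofs are in \S~\ref{sec-proofs}.

\subsection{Stopping rules: a review with focus on FWER control}\label{subsec-review}

Let $p_k$ be the $p$-value for $H_k$. If $H_k$ is true then so are all later hypotheses, so a test $\phi_k\in\{0,1\}$ of $H_k$ may use all of $p_k,\ldots,p_K$. Given such tests, closed testing \citep{marcus1976} reduces to
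\begin{equation}\label{eq-closed}
\hk_\phi=\max\{k:\ \phi_1=\cdots=\phi_k=1\},\qquad \max\emptyset=0.
\end{equation}
The event $\hk_\phi>\kappa$ requires $\phi_{\kappa+1}=1$, so the FWER is controlled if every $\phi_k$ has level $\alpha$. The choice $\phi_k=\mI(p_k\le\alpha)$ gives the fixed-sequence test, also called BasicStop. It ends at the first large $p$-value, whatever follows it. StrongStop looks ahead, and returns
\begin{equation}\label{eq-strongstop}
\hk_S=\max\{k:\ q_k\le\alpha k/K\},\qquad q_k=\prod_{j=k}^Kp_j^{1/j}.
\end{equation}
\citet{gsell2016} prove that $\mP(\hk_S>\kappa)\le\alpha$ for any fixed values of the non-null $p$-values, provided that the null ones are independent and uniform.

\section{Problem formulation, assumptions and power objectives}\label{sec-form}

Fix $\alpha\in(0,1)$. A \emph{stopping rule} is a measurable function $\hk\in\{0,\ldots,K\}$ of $(p_1,\ldots,p_K)\in(0,1)^K$ and of an independent uniform variable $\xi$, which allows for randomization. Let $\mP_0$ denote the law under which all the $p$-values are independent and uniform. We require the guarantee that BasicStop and StrongStop have: error control whatever the non-null $p$-values are.

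\begin{definition}[Valid rule]\label{def-valid}
A stopping rule is \emph{valid} if
\begin{equation}\label{eq-valid}
\mP_0(\hk\ge k\mid p_1,\ldots,p_{k-1})\le\alpha\quad\text{almost surely},\qquad k=1,\ldots,K.
\end{equation}
\end{definition}

The decision on $H_k$ may depend on the whole vector of $p$-values, in any way that respects \eqref{eq-valid}. The rules that we recommend are of the form \eqref{eq-closed}, so they satisfy \eqref{eq-valid} for every value of $(p_1,\ldots,p_{k-1})$.

To define power we specify an alternative for each hypothesis.

\begin{assumption}\label{assump}
For each $k$, the alternative density $g_k$ of $p_k$ is positive and strictly decreasing on $(0,1)$. We write $G_k$ for its distribution function.
\end{assumption}

For example, a one-sided test of a normal mean with standardized effect $\theta>0$ has $g(p)=\exp\{\theta\Phi^{-1}(1-p)-\theta^2/2\}$. Put $\ell_k=g_k(p_k)$ and $L_k=\ell_1\cdots\ell_k$, with $L_0=1$. Let $\mP_\kappa$ be the law with density $L_\kappa$ with respect to $\mP_0$, under which exactly the first $\kappa$ nulls are false. Let $\cA_\kappa$ be the set of laws under which the $p$-values are independent, the last $K-\kappa$ are uniform, and $\mP(p_k\le u)\ge G_k(u)$ for all $u$ and all $k\le\kappa$. In the normal example, $\cA_\kappa$ covers all configurations in which the first $\kappa$ effects are at least $\theta$. We consider two objectives.

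{\bf Weighted power,} for weights $\pi_0,\ldots,\pi_K\ge0$ and a credit $\eta\in[0,1]$ for stopping too late:
\begin{equation}\label{eq-weighted}
\Pi(\hk)=\sum_{\kappa=0}^K\pi_\kappa\left\{\mP_\kappa(\hk=\kappa)+\eta\,\mP_\kappa(\hk>\kappa)\right\}.
\end{equation}
If $\pi$ is a prior on $\kappa$, then $\eta=0$ gives the probability of selecting the correct model, and $\eta=1$ gives the probability of rejecting all the false nulls.

{\bf Guaranteed power,} which needs no weights:
\begin{equation}\label{eq-guaranteed}
\rho(\hk)=\min_{1\le\kappa\le K}\ \inf_{\mP\in\cA_\kappa}\mP(\hk=\kappa).
\end{equation}
We leave out $\kappa=0$, since every valid rule has $\mP_0(\hk=0)\ge1-\alpha$. The \emph{maximin power} $v_K$ is the supremum of $\rho$ over the valid rules.

Write $D_k=\mI(\hk\ge k)$, so that $\mI(\hk=\kappa)=D_\kappa-D_{\kappa+1}$, with $D_0=1$ and $D_{K+1}=0$. A change of measure in \eqref{eq-weighted} gives
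\begin{equation}\label{eq-linear}
\Pi(\hk)=\pi_0+\mE_0\sum_{k=1}^KL_{k-1}a_kD_k,\qquad a_k=\pi_k\ell_k-(1-\eta)\pi_{k-1}.
\end{equation}

\begin{remark}[Monotone rules]
Suppose that a rule is nonincreasing in each $p$-value. Suppose also that for each $\kappa$ it controls the FWER along a sequence of alternatives in which $(p_1,\ldots,p_\kappa)$ is independent of the null $p$-values and tends to zero in probability. Then it is valid. Indeed, for $u\in(0,1)^\kappa$ its FWER is at least $\mP(p_1\le u_1,\ldots,p_\kappa\le u_\kappa)\,\mP_0(\hk>\kappa\mid p_1=u_1,\ldots,p_\kappa=u_\kappa)$, and the first factor tends to one. Our results therefore also apply to monotone rules designed for a parametric family such as the normal one.
\end{remark}

\section{Optimizing the stopping rule for weighted power}\label{sec-opt}

We define the tests from the end of the list to its start. Set $x_{K+1}=\phi_{K+1}=0$, and for $k=K,\ldots,1$ let
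\begin{equation}\label{eq-recursion}
\begin{aligned}
y_k&=a_k+\ell_kx_{k+1}, &\qquad t_k&=\inf\{t\ge0:\ \mP_0(y_k>t)\le\alpha\},\\
\phi_k&=\mI(y_k>t_k), & x_k&=\phi_ky_k.
\end{aligned}
\end{equation}
The score $y_k$ depends only on $p_k,\ldots,p_K$. It measures the gain from rejecting $H_k$, including the gain from the later rejections that this makes possible. Let $\hk_\pi$ be the rule \eqref{eq-closed} with these tests. Our first result is that no valid rule does better; see \S~\ref{proof-opt} for the proof.

\begin{theorem}\label{thm-opt}
Under Assumption~\ref{assump}, for every $K$, $\pi$ and $\eta$:
\begin{enumerate}
\item The rule $\hk_\pi$ is valid, and every valid rule satisfies $\Pi(\hk)\le\Pi(\hk_\pi)=\pi_0+\mE_0x_1$.
\item If $\pi_1,\ldots,\pi_K>0$, then every valid rule that attains this bound equals $\hk_\pi$ almost surely.
\item Each $\phi_k$ is nonincreasing in every $p$-value, and $\mP(\hk_\pi=\kappa)\ge\mP_\kappa(\hk_\pi=\kappa)$ for all $\mP\in\cA_\kappa$.
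\end{enumerate}
\end{theorem}

The test $\phi_k$ is chosen without regard to the earlier tests, although a rejection of $H_k$ counts only when they reject too. The reason that nothing is lost is the following. Once $p_1,\ldots,p_{k-1}$ are fixed, we can bound their whole effect on the remaining problem by a scale factor and one number, a price $c\ge0$ for rejecting $H_k$. The same tests turn out to be optimal at every price (Lemma~\ref{lem-tail}).

Given the thresholds, applying $\hk_\pi$ takes $O(K)$ operations. Each threshold is a quantile of a one-dimensional distribution, obtained from the previous one by multiplication with an independent factor and a shift. By part 3, the FWER remains controlled if the null $p$-values are independent and stochastically larger than uniform. By \S~\ref{subsec-review}, the non-null $p$-values may depend on the null ones in any way. In particular, a wrong choice of $g_k$ or $\pi$ affects only the power.

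\subsection{Structure of the solution for equal weights}\label{subsec-equal}

Take $\pi_0=\cdots=\pi_K=1$ and $\eta=0$. In terms of $S_k=1+y_k$, $Z_k=1+x_k$ and $\tau_k=1+t_k$, the recursion becomes
\begin{equation}\label{eq-cusum}
Z_{K+1}=1,\qquad S_k=\ell_kZ_{k+1},\qquad \phi_k=\mI(S_k>\tau_k),\qquad
Z_k=\begin{cases}S_k&\text{if }\phi_k=1,\\ 1&\text{if }\phi_k=0.\end{cases}
\end{equation}
With $\tau_k\equiv1$ this is the CUSUM recursion of \citet{page1954}, run backwards. The optimal rule differs from it by discarding the accumulated evidence whenever that evidence fails to be significant. This is natural: the rule cannot get past a hypothesis that its test accepts, so the $p$-values beyond that hypothesis can bring no further gain.

\section{The maximin rule}\label{sec-maximin}

A prior on $\kappa$ is often unavailable. Let $\Delta$ be the set of probability vectors $(\pi_1,\ldots,\pi_K)$, and let $V(\pi)=\mE_0x_1$ be the optimal weighted power for $\pi\in\Delta$, with $\pi_0=\eta=0$. By Theorem~\ref{thm-opt}, $V$ is a supremum of linear functions with coefficients in $[0,1]$, so it is convex and continuous. The next theorem, proved in \S~\ref{proof-maximin}, reduces the maximin problem to minimizing $V$.

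\begin{theorem}\label{thm-maximin}
Under Assumption~\ref{assump}, $v_K=\min_{\pi\in\Delta}V(\pi)$. If $\pi^*$ attains the minimum, then all its coordinates are positive, and
\[
\rho(\hk_{\pi^*})=\mP_\kappa(\hk_{\pi^*}=\kappa)=v_K,\qquad\kappa=1,\ldots,K.
\]
Every valid rule with guaranteed power $v_K$ equals $\hk_{\pi^*}$ almost surely.
\end{theorem}

\subsection{A single threshold for a common alternative}\label{subsec-single}

From now on let $g_1=\cdots=g_K=g$, with distribution function $G$, and put $A=\int_0^1\sqrt{g(u)}\,du<1$. In the normal example $A=e^{-\theta^2/8}$. Let $U_1,U_2,\ldots$ be independent, uniform under $\mP_0$ and with density $g$ under $\mP_g$. Define
\[
\Lambda_0=1,\qquad \Lambda_n=\prod_{i=1}^ng(U_i),\qquad \sigma_t=\min\{n\ge1:\ \Lambda_n\le t\}\quad(t\ge1).
\]
Thus $\sigma_t$ is the stopping time of a one-sided sequential probability ratio test. Set
\begin{equation}\label{eq-tau}
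\tau=\min\left\{t\ge1:\ \mE_0\sigma_t\le\frac1{1-\alpha}\right\},\qquad
v=\frac{\mP_g(\sigma_\tau=\infty)}{\mE_0\sigma_\tau}.
\end{equation}
Neither number depends on $K$. Algorithm~\ref{alg} runs \eqref{eq-cusum} with the constant threshold $\tau$. We denote the resulting rule by $\hk_\tau$.

\begin{algorithm}[ht]
\caption{Applying the Single-Threshold Stopping Rule.}\label{alg}
\begin{algorithmic}[1]
\Require $p$-values $p_1,\ldots,p_K$ in their logical order, the density $g$, and $\tau$ from \eqref{eq-tau}
\Ensure The number $\hk_\tau$ of hypotheses to reject
\State Set $Z=1$ and $\hk_\tau=K$
\For{$k=K$ down to $1$}
\State Set $Z=g(p_k)\,Z$
\State If $Z\le\tau$, set $Z=1$ and $\hk_\tau=k-1$
\EndFor
\State \textbf{Return} $\hk_\tau$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm-single}
Under Assumption~\ref{assump} with a common density $g$, the rule $\hk_\tau$ is valid, and for every $K$,
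\begin{equation}\label{eq-sandwich}
v\ \le\ \rho(\hk_\tau)\ \le\ v_K\ \le\ v+\frac1K\left\{\alpha+\frac{\tau A}{(1-A)^2}\right\}.
\end{equation}
\end{theorem}

The proof is in \S~\ref{proof-single}. The theorem shows that $v$ is the largest probability of correct selection that can be guaranteed for lists of every length, and that Algorithm~\ref{alg} guarantees it. When $\tau=1$, the rule is the maximum likelihood estimator of $\kappa$, and $v$ is the limiting probability that this estimator is exact, studied by \citet{hinkley1970}.

The next proposition, proved in \S~\ref{proof-bounds}, compares $v$ with the power $G(\alpha)$ of a single level $\alpha$ test. It also shows that $\hk_\tau$ misses a bounded number of false nulls on average, although it was not designed for this objective.

\begin{prop}\label{prop-bounds}
In the setting of Theorem~\ref{thm-single},
\[
(1-\alpha)(1-A)^2G(\alpha)\ \le\ v\ \le\ v_K\ \le\ G(\alpha).
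\]
Moreover, for all $K$, all $\kappa$ and all laws in $\cA_\kappa$,
\[
\mE(\kappa-\hk_\tau)^+\le\frac{\sqrt\tau\,A}{v(1-A)^2}.
\]
\end{prop}

\section{Power comparisons}\label{sec-compare}

The existing rules have no positive guarantee that holds for all $\kappa$. The proof of the following is in \S~\ref{proof-compare}.

\begin{prop}\label{prop-compare}
Let the alternative density be common, and let $1\le\kappa\le K$.
\begin{enumerate}
\item If a valid rule is nonrandomized and each $D_k$ depends only on $p_1,\ldots,p_k$, as for BasicStop, then $\mP_\kappa(\hk=\kappa)\le G(\alpha)^\kappa$.
\item StrongStop satisfies $\mP_\kappa(\hk_S=\kappa)\le G(\alpha^{\kappa/2})+\bigl(\sqrt\alpha\,e^{1-\sqrt\alpha}\bigr)^\kappa$.
\end{enumerate}
Both bounds tend to zero as $\kappa\to\infty$, uniformly in $K$.
\end{prop}

\subsection{A closed form for Beta alternatives}

For the Beta$(a,1)$ alternatives, both the threshold and the limiting maximin power are explicit; see \S~\ref{proof-beta} for the proof.

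\begin{prop}\label{prop-beta}
Let $g(p)=ap^{a-1}$ with $0<a<1$, and put $\beta=\min(\alpha,a)$. Then
\[
\tau=\left\{\frac{(1-\beta)a}{\beta(1-a)}\right\}^{1-a},\qquad v=\beta\tau\left(\frac1a-1+\log a\right).
\]
\end{prop}

Table~\ref{tab} evaluates these formulas, alongside the power $(1-\alpha)G(\alpha)^\kappa$ of BasicStop for $\kappa<K$. For $\kappa=1$ the power of BasicStop exceeds the guarantee $v$. From $\kappa=2$ on it is smaller, and it decreases quickly.

\begin{table}[ht]
\centering
\begin{tabular}{cccccccc}
\toprule
&&One test&$\hk_\tau$, any $\kappa$ and $K$&&\multicolumn{3}{c}{BasicStop}\\
$a$&$\tau$&$G(\alpha)$&at least $v$&&$\kappa=2$&$\kappa=5$&$\kappa=10$\\
\midrule
0.05&1.00&0.861&0.800&&0.704&0.449&0.212\\
0.10&1.96&0.741&0.656&&0.522&0.212&0.048\\
0.20&3.48&0.549&0.416&&0.287&0.048&0.002\\
\bottomrule
\end{tabular}
\caption{Probability of stopping at exactly the right place, for $\alpha=0.05$ and Beta$(a,1)$ alternatives. All entries come from exact formulas.}\label{tab}
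\end{table}

As an illustration, take $\alpha=0.05$, $a=0.1$ and the $p$-values $(0.001,0.20,0.0005,0.003,0.62,0.35)$. The scores $S_6,\ldots,S_1$ are approximately $0.26$, $0.15$, $19$, $1700$, $740$ and $37000$. The last four exceed $\tau=1.96$, so Algorithm~\ref{alg} rejects $H_1,\ldots,H_4$. StrongStop rejects three hypotheses and BasicStop rejects one.

\section{Summary and Discussion}\label{sec-discuss}

We found the most powerful stopping rule with FWER control for ordered hypotheses, in both the weighted and the maximin sense, for any number of hypotheses. Although the competing rules are unrestricted, the solution is a monotone, nonrandomized closed test. When the aim is to identify the correct model and there is no prior information on its size, we recommend Algorithm~\ref{alg}, with $g$ chosen to represent the smallest effect of interest.

Like StrongStop, our rules use later $p$-values to decide on earlier hypotheses. They therefore need the whole list in advance, and they rely on the false nulls preceding the true ones. Proposition~\ref{prop-compare} shows that, for nonrandomized rules, some look-ahead is necessary for a power guarantee that does not vanish with $\kappa$.

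Our optimality results do not cover the expected number of true discoveries. For that objective the coefficient of $D_k$ in \eqref{eq-linear} depends on the later $p$-values as well, and a single price no longer summarizes the earlier ones. Proposition~\ref{prop-bounds} shows that Algorithm~\ref{alg} is within an additive constant of the best rule for this objective, but the exact optimum remains open. So does the corresponding problem for dependent null $p$-values, such as those from comparisons of several doses with a shared control.

\appendix
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\section{Proofs}\label{sec-proofs}

\subsection{Proof of Theorem \ref{thm-opt}}\label{proof-opt}

By Assumption~\ref{assump}, $\ell_k$ is positive and has a continuous distribution under $\mP_0$. It is independent of $x_{k+1}\ge0$, and
\begin{equation}\label{eq-y}
y_k=\ell_k(\pi_k+x_{k+1})-(1-\eta)\pi_{k-1}.
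\end{equation}
Hence $y_k$ is integrable and has no atom in $(0,\infty)$. It follows that
\begin{equation}\label{eq-size}
\mE_0\phi_k\le\alpha,\qquad\text{with equality if }t_k>0.
\end{equation}

Call indicators $D_k\ge\cdots\ge D_K$ a \emph{$k$-system} if they are functions of $(p_k,\ldots,p_K,\xi)$ and
\[
\mE_0[D_j\mid p_k,\ldots,p_{j-1}]\le\alpha\quad\text{almost surely},\qquad j=k,\ldots,K.
\]
For $j=k$ the expectation is unconditional. The $1$-systems are exactly the valid rules. By Fubini's theorem, fixing $p_k$ in a $k$-system and dropping $D_k$ gives a $(k+1)$-system, for almost every $p_k$. Put $D_{K+1}=R_{K+1}=0$ and $R_j=a_jD_j+\ell_jR_{j+1}$. Then \eqref{eq-linear} reads $\Pi=\pi_0+\mE_0R_1$.

\begin{lemma}\label{lem-tail}
For every $k$-system and every constant $c\ge0$,
\begin{equation}\label{eq-tail}
\mE_0[R_k-cD_k]\le\mE_0(x_k-c)^+.
\end{equation}
Equality holds for the $k$-system
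\begin{equation}\label{eq-attain}
D_j=\mI(x_k>c)\,\phi_{k+1}\cdots\phi_j,\qquad j=k,\ldots,K.
\end{equation}
If $\pi_k,\ldots,\pi_K>0$, then equality implies \eqref{eq-attain} almost surely.
\end{lemma}

\begin{proof}
The indicators \eqref{eq-attain} satisfy $D_j\le\phi_j$, so they form a $k$-system. They also satisfy $D_{j+1}=D_j\phi_{j+1}$, and backward induction gives $R_j=D_jy_j$. Therefore $R_k-cD_k=(x_k-c)^+$, and equality holds.

We prove the other two claims by backward induction on $k$. For $k=K+1$ there is nothing to prove, since $R_{K+1}=D_{K+1}=x_{K+1}=0$. For $k\le K$ put
\[
\lambda=\max(c,t_k),\qquad b=a_k-\lambda,\qquad c'=b^-/\ell_k,
\]
where $b^-=\max(-b,0)$. Both $b$ and $c'\ge0$ are functions of $p_k$ alone. Since $D_{k+1}\le D_k\le1$,
\begin{equation}\label{eq-nest}
bD_k\le b^+-b^-D_{k+1}.
\end{equation}
Consequently
\[
R_k-cD_k=(\lambda-c)D_k+bD_k+\ell_kR_{k+1}\le(\lambda-c)D_k+b^++\ell_k(R_{k+1}-c'D_{k+1}).
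\]
Fix $p_k$ and apply the induction hypothesis with the constant $c'$. Considering the two signs of $b$ separately,
\begin{align}
b^++\ell_k\,\mE_0[R_{k+1}-c'D_{k+1}\mid p_k]
&\le\mE_0\bigl[b^++(\ell_kx_{k+1}-b^-)^+\mid p_k\bigr]\label{eq-induct}\\
&=\mE_0\bigl[(b+\ell_kx_{k+1})^+\mid p_k\bigr]=\mE_0\bigl[(y_k-\lambda)^+\mid p_k\bigr].\nonumber
\end{align}
As $\mE_0D_k\le\alpha$, we obtain
\[
\mE_0[R_k-cD_k]\le\alpha(\lambda-c)+\mE_0(y_k-\lambda)^+.
\]
If $c\ge t_k$, the right side is $\mE_0(y_k-c)^+=\mE_0(x_k-c)^+$. If $c<t_k$, then $\mE_0\phi_k=\alpha$ by \eqref{eq-size}, and $(x_k-c)^+=(t_k-c)\phi_k+(y_k-t_k)^+$. So the right side is again $\mE_0(x_k-c)^+$. This proves \eqref{eq-tail}.

Now let $\pi_k,\ldots,\pi_K>0$, and suppose that \eqref{eq-tail} is an equality. Then \eqref{eq-nest} and \eqref{eq-induct} are almost surely equalities. By the induction hypothesis, $D_{k+1}=\mI(x_{k+1}>c')$ and $D_j=D_{k+1}\phi_{k+2}\cdots\phi_j$ for $j>k+1$. Since $\pi_k>0$, the event $b=0$ has probability zero.
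\begin{itemize}
\item On $\{b>0\}$, equality in \eqref{eq-nest} gives $D_k=1$. Here $y_k>\lambda$ and $c'=0$, so $D_{k+1}=\phi_{k+1}$.
\item On $\{b<0\}$, equality in \eqref{eq-nest} gives $D_k=D_{k+1}=\mI(\ell_kx_{k+1}>b^-)=\mI(y_k>\lambda)$. This indicator is at most $\phi_{k+1}$.
\end{itemize}
In both cases $D_k=\mI(y_k>\lambda)=\mI(x_k>c)$ and $D_{k+1}=D_k\phi_{k+1}$, which gives \eqref{eq-attain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-opt}]
Parts 1 and 2 are Lemma~\ref{lem-tail} with $k=1$ and $c=0$, because $\mI(x_1>0)=\phi_1$.

For part 3, note that $y\mapsto y\,\mI(y>t_k)$ is nondecreasing, since $t_k\ge0$. By \eqref{eq-y} and backward induction, $y_k$, $x_k$ and $\phi_k$ are nonincreasing in every $p$-value. On $\{\phi_{\kappa+1}=0\}$ we have $x_{\kappa+1}=0$. Hence
\[
\{\hk_\pi=\kappa\}=\{\phi_{\kappa+1}=0\}\cap B,
\]
where $B$ is the event that the recursion started from $x_{\kappa+1}=0$ gives $\phi_\kappa=\cdots=\phi_1=1$. The first event depends only on the null $p$-values. The indicator of $B$ is a nonincreasing function of $p_1,\ldots,p_\kappa$. By independence and stochastic ordering, the probability of the intersection over $\cA_\kappa$ is smallest at $\mP_\kappa$.
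\end{proof}

\subsection{Proof of Theorem \ref{thm-maximin}}\label{proof-maximin}

\begin{proof}
For a valid rule let $r(\hk)=(\mP_\kappa(\hk=\kappa))_{\kappa=1}^K$, and let $\mathcal R$ be the set of all such vectors. The vector $r(\hk)$ depends on the rule only through $\delta_k=\mE[D_k\mid p_1,\ldots,p_K]$. These functions range over all sequences with
\[
1\ge\delta_1\ge\cdots\ge\delta_K\ge0,\qquad \mE_0[\delta_k\mid p_1,\ldots,p_{k-1}]\le\alpha,
\]
since any such sequence is realized by $D_k=\mI(\xi\le\delta_k)$. This set is convex and weak-$*$ compact in $(L^\infty)^K$, and each $L_\kappa$ is integrable. So $\mathcal R$ is convex and compact. By the minimax theorem,
\[
w:=\max_{r\in\mathcal R}\min_\kappa r_\kappa=\min_{\pi\in\Delta}\max_{r\in\mathcal R}\pi\cdot r=\min_{\pi\in\Delta}V(\pi).
\]
BasicStop shows that $w>0$. Also $v_K\le w$, because $\mP_\kappa\in\cA_\kappa$.

Let $\pi^*$ minimize $V$, and let $\hk$ be any valid rule with $\min_\kappa r_\kappa(\hk)\ge w$. Then $\pi^*\cdot r(\hk)\ge w=V(\pi^*)$, so $\hk$ maximizes the weighted power for $\pi^*$. The laws $\mP_0,\ldots,\mP_K$ are mutually absolutely continuous, so each event $\{\hk=k\}$, $k\ge1$, has positive probability under all of them. Let $j$ be the first index with $\pi^*_j>0$.

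Suppose that $\pi^*_k=0$ for some $k>j$. Change the output of $\hk$ to $j$ whenever it is $k$. The new rule is no larger than $\hk$, so it is valid. Its weighted power is greater by $\pi^*_j\,\mP_j(\hk=k)>0$, a contradiction. Thus $\pi^*_j,\ldots,\pi^*_K>0$.

Suppose that $j>1$. Then $a_1=\cdots=a_{j-1}=0$, so the weighted power of a valid rule is $\mE_0[L_{j-1}R_j]$. Applying Lemma~\ref{lem-tail} with $c=0$, conditionally on $p_1,\ldots,p_{j-1}$, bounds this by $\mE_0x_j$. The bound is attained by the valid rule with $D_i=\phi_j$ for $i\le j$ and $D_i=\phi_j\cdots\phi_i$ for $i>j$. So $\hk$ attains it too, and the last part of the lemma gives $\mI(\hk\ge j)=\phi_j$ almost surely. Since $\pi^*_{j-1}=0$, \eqref{eq-y} gives $y_j>0$. Hence $t_j>0$, and $\mP_0(\hk\ge j)=\alpha$ by \eqref{eq-size}. But $\mP_0(\hk\ge1)\le\alpha$, so $\mP_0(\hk=1)=0$, again a contradiction.

All the coordinates of $\pi^*$ are therefore positive, and $\hk=\hk_{\pi^*}$ almost surely by part 2 of Theorem~\ref{thm-opt}. The relations $\pi^*\cdot r(\hk)=w$ and $r_\kappa(\hk)\ge w$ force $r_\kappa(\hk)=w$ for every $\kappa$. Part 3 of that theorem gives $\rho(\hk_{\pi^*})=w$, so $v_K=w$. Finally, any valid rule with $\rho=v_K$ has $\min_\kappa r_\kappa\ge w$, and so can play the role of $\hk$ above.
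\end{proof}

\subsection{Proof of Theorem \ref{thm-single}}\label{proof-single}

\begin{proof}
{\bf Step 1: the threshold.} For $t\ge1$ and $n\ge1$, Markov's inequality gives
\begin{equation}\label{eq-geom}
\mP_0(\sigma_t>n)\le\mP_0(\Lambda_n>1)\le\mE_0\sqrt{\Lambda_n}=A^n.
\end{equation}
Each $\Lambda_n$, $n\ge1$, has a continuous distribution. By dominated convergence, $t\mapsto\mE_0\sigma_t$ is continuous, nonincreasing, and tends to one. So $\tau$ is well defined. Writing $\sigma=\sigma_\tau$ and $\alpha'=1-1/\mE_0\sigma$, we have
\begin{equation}\label{eq-slack}
\alpha'\le\alpha,\qquad\text{with equality if }\tau>1.
\end{equation}

{\bf Step 2: the stationary law.} Let $T(z,\ell)=z\ell$ if $z\ell>\tau$, and $T(z,\ell)=1$ otherwise. This map is nondecreasing in both arguments, and Algorithm~\ref{alg} iterates it. Under $\mP_0$ the law
\begin{equation}\label{eq-mu}
\mu(B)=\frac1{\mE_0\sigma}\sum_{n\ge0}\mP_0(\Lambda_n\in B,\ \sigma>n)
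\end{equation}
is invariant. Indeed, one step maps the $n$th term of the sum to the $(n+1)$th term plus a mass $\mP_0(\sigma=n+1)$ at $1$, and these masses add up to the term $n=0$. Note that $\mu(\{1\})=1-\alpha'$.

Let $Z_k,S_k,\phi_k$ be the variables of \eqref{eq-cusum} with the constant threshold $\tau$. Let $\bar Z_k,\bar S_k$ follow the same recursion with the same $p$-values, started from an independent $\bar Z_{K+1}\sim\mu$. The laws of $\bar Z_k$ and $\bar S_k$ do not depend on $k$, and we write $\bar Z$ and $\bar S$ for generic copies. Then $\mP_0(\bar S>\tau)=\alpha'$. By \eqref{eq-mu} and a change of measure,
\begin{equation}\label{eq-v}
\mE_0\bigl[(1-\bar S)\mI(\bar S\le\tau)\bigr]=\frac1{\mE_0\sigma}\sum_{n\ge1}\mE_0\bigl[(1-\Lambda_n)\mI(\sigma=n)\bigr]=\frac{1-\mP_g(\sigma<\infty)}{\mE_0\sigma}=v.
\end{equation}

By monotonicity $Z_k\le\bar Z_k$ for all $k$, and the two chains agree from the first time that $\bar Z$ equals one. So $S_k\ne\bar S_k$ requires the $n=K-k+1$ values $\bar Z_{K+1},\ldots,\bar Z_{k+1}$ all to exceed one. By \eqref{eq-mu} and \eqref{eq-geom},
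\begin{equation}\label{eq-couple}
\mP_0(S_k\ne\bar S_k)\le\frac1{\mE_0\sigma}\sum_{i\ge n}\mP_0(\sigma>i)\le\frac{A^{K-k+1}}{1-A}.
\end{equation}

{\bf Step 3: validity and the lower bound.} Since $S_k\le\bar S_k$, we have $\mE_0\phi_k\le\alpha'\le\alpha$, so $\hk_\tau$ is valid. The event $\hk_\tau=\kappa$ occurs exactly when $\phi_{\kappa+1}=0$ and all the products $\ell_\kappa\ell_{\kappa-1}\cdots\ell_k$, $k\le\kappa$, exceed $\tau$. Here $\phi_{K+1}=0$. For any law in $\cA_\kappa$, independence and stochastic ordering give
\[
\mP(\hk_\tau=\kappa)\ge(1-\alpha')\,\mP_g(\sigma>\kappa)\ge v.
\]

{\bf Step 4: comparison with the optimal rule for equal weights.} Let $Z^\circ_k,S^\circ_k,\phi^\circ_k,\tau_k$ be the quantities of \S~\ref{subsec-equal}. We show by backward induction that $\tau_k\le\tau$, and that under $\mP_0$ the variable $Z^\circ_k$ is stochastically no larger than $\bar Z$. The second claim holds for $k=K+1$. If it holds for $k+1$, then $S^\circ_k$ is stochastically no larger than $\bar S$. So $\mP_0(S^\circ_k>\tau)\le\alpha$, which gives $\tau_k\le\tau$. Moreover, for $z\ge1$,
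\[
\mP_0(Z^\circ_k>z)\le\min\{\alpha,\mP_0(\bar S>z)\}\le\mP_0\bigl(\bar S>\max(z,\tau)\bigr)=\mP_0(\bar Z>z).
\]
The second inequality is immediate for $z\ge\tau$. For $z<\tau$ we have $\tau>1$, and it follows from \eqref{eq-slack}. This completes the induction. Since $1\le\tau_k\le\tau$ for all $k$, another backward induction gives $Z^\circ_k\ge Z_k$ and $S^\circ_k\ge S_k$ for every vector of $p$-values.

{\bf Step 5: the upper bound.} We have $\mE_0S^\circ_k=\mE_0Z^\circ_{k+1}$ and $\mP_0(\phi^\circ_k=0)\ge1-\alpha$. Therefore
\begin{align*}
\mE_0Z^\circ_k-\mE_0Z^\circ_{k+1}
&=\mE_0\bigl[(1-S^\circ_k)(1-\phi^\circ_k)\bigr]\\
&\le\mE_0(\tau-S^\circ_k)^+-(\tau-1)(1-\alpha)\\
&\le\mE_0(\tau-\bar S)^+-(\tau-1)(1-\alpha)+\frac{\tau A^{K-k+1}}{1-A}\\
&=v+\frac{\tau A^{K-k+1}}{1-A}.
\end{align*}
The second inequality uses $S^\circ_k\ge S_k$ and \eqref{eq-couple}. The last equality uses \eqref{eq-v} and the identity $(\tau-1)(1-\alpha)=(\tau-1)\mP_0(\bar S\le\tau)$, which follows from \eqref{eq-slack}. Summing over $k$ and applying Theorem~\ref{thm-opt}, every valid rule satisfies
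\[
\sum_{\kappa=0}^K\mP_\kappa(\hk=\kappa)\le\mE_0Z^\circ_1\le1+Kv+\frac{\tau A}{(1-A)^2}.
\]
The term $\kappa=0$ is at least $1-\alpha$, and the smallest of the other $K$ terms is at most their average. This proves \eqref{eq-sandwich}.
\end{proof}

\subsection{Proof of Proposition \ref{prop-bounds}}\label{proof-bounds}

\begin{proof}
Given $p_1,\ldots,p_{\kappa-1}$, the indicator $D_\kappa$ of a valid rule is a level $\alpha$ test, and the likelihood ratio of $\mP_\kappa$ to $\mP_0$ is $g(p_\kappa)$. The Neyman--Pearson lemma gives $\mP_\kappa(\hk\ge\kappa)\le G(\alpha)$. Hence $v_K\le G(\alpha)$.

For the lower bound we use the following consequence of the Sparre Andersen identity \citep[\S~XII.7]{feller1971}. A random walk $W_n$ started at zero, with continuous step distribution, satisfies
\[
\mP(W_n>0\text{ for all }n\ge1)=\exp\Bigl\{-\sum_{n\ge1}n^{-1}\mP(W_n\le0)\Bigr\}.
\]
Take $W_n=\log\Lambda_n$ under $\mP_g$. Since $\mP_g(\Lambda_n\le1)=\mE_0[\Lambda_n\mI(\Lambda_n\le1)]\le A^n$, we get $\mP_g(\sigma_1=\infty)\ge1-A$.

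Put $\epsilon=(1-A)\alpha$. Let $\psi_k=1$ if there is an index $j\ge k$ such that $p_j\le\epsilon$ and $\ell_i\ell_{i+1}\cdots\ell_{j-1}>1$ for all $i$ with $k\le i<j$. Otherwise, and for $k=K+1$, let $\psi_k=0$. By \eqref{eq-geom}, $\mE_0\psi_k\le\epsilon\sum_{n\ge0}A^n=\alpha$. So the rule \eqref{eq-closed} with these tests is valid. It returns $\kappa$ whenever three events occur: $\psi_{\kappa+1}=0$; $p_\kappa\le\epsilon$; and $\ell_i\cdots\ell_{\kappa-1}>1$ for all $i<\kappa$. They are independent under every law in $\cA_\kappa$, so for every $K$,
\[
v_K\ge(1-\alpha)\,G(\epsilon)\,(1-A)\ge(1-\alpha)(1-A)^2G(\alpha),
\]
where the second inequality is by the concavity of $G$. Theorem~\ref{thm-single} gives $v_K\to v$, so the same bound holds for $v$.

It remains to bound the number of missed hypotheses. By monotonicity it suffices to consider $\mP_\kappa$, and to replace $Z_{\kappa+1}$ by one. Continue the sequence $p_\kappa,p_{\kappa-1},\ldots,p_1$ with further independent draws from $g$. The recursion then splits into independent cycles, each distributed as $\sigma=\sigma_\tau$ under $\mP_g$. A cycle is infinite with probability $\mP_g(\sigma=\infty)\ge v>0$. If $N$ is the total length of the finite cycles, then $\phi_k=1$ for all $k\le\kappa-N$, so $(\kappa-\hk_\tau)^+\le N$. Finally, $\mP_g(\sigma=n)\le\mE_0[\Lambda_n\mI(\Lambda_n\le\tau)]\le\sqrt\tau A^n$, and so
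\[
\mE N=\frac{\sum_{n\ge1}n\,\mP_g(\sigma=n)}{\mP_g(\sigma=\infty)}\le\frac{\sqrt\tau\,A}{v(1-A)^2}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop-compare}}\label{proof-compare}

\begin{proof}
{\bf Part 1:} For $k\le\kappa$ and almost every $(p_1,\ldots,p_{k-1})$, the set of $p_k$ with $D_k=1$ has Lebesgue measure at most $\alpha$, and it is empty if $D_{k-1}=0$. Hence $\mE_\kappa[D_k\mid p_1,\ldots,p_{k-1}]\le G(\alpha)D_{k-1}$. Iterating gives $\mE_\kappa D_\kappa\le G(\alpha)^\kappa$.

{\bf Part 2:} By \eqref{eq-strongstop}, $\hk_S=\kappa$ requires $p_\kappa^{1/\kappa}q_{\kappa+1}\le\alpha\kappa/K$, where $q_{K+1}=1$. So either $p_\kappa\le\alpha^{\kappa/2}$ or $q_{\kappa+1}\le\sqrt\alpha\,\kappa/K$. The first event has probability $G(\alpha^{\kappa/2})$. The second is impossible if $\kappa=K$. If $\kappa<K$, then $q_{\kappa+1}$ is distributed as the $(\kappa+1)$th smallest of $K$ independent uniform variables, by the representation of \citet{renyi1953}. The probability of the second event is then at most that of a binomial variable with mean $\sqrt\alpha\,\kappa$ being at least $\kappa$. Chernoff's inequality bounds this by $(\sqrt\alpha\,e^{1-\sqrt\alpha})^\kappa$.
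\end{proof}

\subsection{Proof of Proposition \ref{prop-beta}}\label{proof-beta}

\begin{proof}
Put $b=1/(1-a)$, so that $b/(b-1)=1/a$. For uniform $U$, the variable $\ell=g(U)$ has $\mP_0(\ell>s)=\min\{1,(a/s)^b\}$. Fix a threshold $t\ge1$, and define $\gamma=\gamma(t)\in(0,1)$ by
\begin{equation}\label{eq-gamma}
(1-\gamma)(b-1)=\gamma t^b.
\end{equation}
Let $Z$ be independent of $\ell$, with mass $1-\gamma$ at $1$ and density $\gamma t/z^2$ on $(t,\infty)$. Put $S=Z\ell$. For $s\ge at$,
\begin{align*}
\mP_0(S>s)&=(1-\gamma)\Bigl(\frac as\Bigr)^b+\gamma t\Bigl\{\Bigl(\frac as\Bigr)^b\int_t^{s/a}z^{b-2}\,dz+\frac as\Bigr\}\\
&=\Bigl(\frac as\Bigr)^b\Bigl\{1-\gamma-\frac{\gamma t^b}{b-1}\Bigr\}+\frac{\gamma ta}{s}\cdot\frac b{b-1}=\frac{\gamma t}s.
\end{align*}
So the law of $Z$ is invariant for the recursion with threshold $t$. The invariant law is unique: $\Lambda_n\to0$ almost surely, so two copies of the chain driven by the same variables meet when the larger one is reset. Comparing with \eqref{eq-mu} gives $1-1/\mE_0\sigma_t=\gamma(t)$. This function is strictly decreasing, with $\gamma(1)=a$. Hence $\gamma(\tau)=\min(\alpha,a)=\beta$, and \eqref{eq-gamma} gives the formula for $\tau$.

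Now take $t=\tau$. The probability $\mP_0(S>s)$ equals $1$ for $s\le a$. It equals $(1-\beta)(a/s)^b+\beta$ for $a\le s\le a\tau$, and $\beta\tau/s$ for $s\ge a\tau$. Integrating over $(0,\tau)$ and using \eqref{eq-gamma},
\begin{align*}
\mE_0\min(S,\tau)&=a+(1-\beta)(1-a)(1-\tau^{1-b})+\beta a(\tau-1)-\beta\tau\log a\\
&=1-\beta+\beta\tau\Bigl\{a-\frac{(1-a)^2}a-\log a\Bigr\}.
\end{align*}
By \eqref{eq-v},
\[
v=1-\beta-\bigl\{\mE_0\min(S,\tau)-\beta\tau\bigr\}=\beta\tau\Bigl(\frac{1-a}a+\log a\Bigr).\qedhere
\]
\end{proof}

\end{document}
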